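\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{clm}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title{Triangle-free graphs with no $K_t$-minor have tree-chromatic number at most $t^{2/3+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{tree-chromatic number} of a graph is the least $k$ for which the graph has a tree-decomposition with $k$-colorable bags. We study Hadwiger's problem for this parameter. We prove that a graph with no $K_t$-minor and no $K_s$-subgraph has tree-chromatic number at most $t^{1-1/(2s-3)}$ times a power of $\log t$. The exponent is optimal for $s=3$ and $s=4$. In contrast, the chromatic number can be linear in $t$ even when $s=3$. We obtain the same bound for the ratio of the number of vertices to the stability number, which gives the optimal exponent in a theorem of Dvo\v{r}\'ak and Yepremyan and improves a theorem of Buci\'c, Fox and Sudakov. More generally, we show that the tree-chromatic number of any $K_t$-minor-free graph is within a factor $O(\log t)$ of its Hall ratio, and that a large Hall ratio is witnessed by a very small subgraph.
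\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\log$ denotes the base $2$ logarithm. For a set $X$ of vertices of a graph $G$, we write $\chi(X)$ and $\alpha(X)$ for the chromatic number and the stability number of $G[X]$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We call $X$ \emph{connected} if $G[X]$ is connected.

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and sets $B_x\subseteq V(G)$ for $x\in V(T)$, called \emph{bags}, such that
\begin{itemize}
\item both ends of each edge of $G$ lie in a common bag, and
\item for each vertex $v$, the nodes $x$ with $v\in B_x$ form a non-empty subtree of $T$.
\end{itemize}
Seymour \cite{Seymour} defined the \emph{tree-chromatic number} $\chi_T(G)$ as the least $k$ such that $G$ has a tree-decomposition with $\chi(B_x)\le k$ for all $x$. Requiring $T$ to be a path gives the \emph{path-chromatic number} $\chi_P(G)$. Huynh and Kim \cite{HK} showed that these two parameters differ, and Barrera-Cruz et al.\ \cite{BFM} showed that they can be arbitrarily far apart.

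The main reason to study $\chi_T$ is the hope that it behaves better than $\chi$ in hard coloring problems. In this spirit, Huynh, Reed, Wood and Yepremyan \cite{HRWY} conjectured that every graph with no $K_{t+1}$-minor satisfies $\chi_T(G)\le t$. This weakens Hadwiger's conjecture, so it holds for $t\le5$ by \cite{RST}. The following lemma gives two more cases.

\begin{LEM}\label{two}
Let $t\ge2$. Every graph with no $K_{t+1}$-minor has a tree-decomposition in which each bag can be made $K_{t-1}$-minor-free by deleting at most two vertices.
\end{LEM}

For $t\le7$, graphs with no $K_{t-1}$-minor are $(t-2)$-colorable \cite{RST}. Thus the conjecture holds for $t\le7$. For $t=5$ this is a short proof that avoids the Four Color Theorem; a short proof of that case was requested in \cite{HRWY}.

For large $t$ the picture changed in 2026. Norin and Steiner proved that $K_t$-minor-free graphs are $O(t)$-colorable (see \cite{PW}), while Hadwiger's conjecture was disproved \cite{OpenAI}. As we observe in Section~\ref{sec:cor}, the counterexamples also refute the conjecture for $\chi_T$. So for general graphs the two parameters behave alike. Our purpose is to show that they behave very differently once the clique number is small, and to determine by how much.

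The \emph{Hall ratio} $\rho(G)$ is the maximum of $|X|/\alpha(X)$ over all non-empty $X\subseteq V(G)$. Our first theorem says that in a $K_t$-minor-free graph, a Hall ratio of about $k$ is witnessed by about $t^2/k$ vertices.

\begin{THM}\label{small}
There is a constant $c_0$ with the following property. Let $t\ge3$, let $k\ge c_0\log^5t$, and let $G$ be a graph with no $K_t$-minor. If $\alpha(X)\ge|X|/k$ for every $X\subseteq V(G)$ with
\[
|X|\le \frac{c_0\,t^2\log^{11}t}{k},
\]
then $\rho(G)<2k$.
\end{THM}

Our second theorem ties the tree-chromatic number to the Hall ratio.

\begin{THM}\label{hall}
There is a constant $c_1$ such that, for all $t\ge3$, every non-empty graph $G$ with no $K_t$-minor satisfies
\[
\frac{\rho(G)}{c_1\log t}\le\chi_T(G)\le c_1\,\rho(G)\log t.
\]
\end{THM}

Together they give the result of the title.

\begin{COR}\label{main}
There is an absolute constant $c$ such that, for all $s,t\ge3$, every non-empty graph $G$ with no $K_s$-subgraph and no $K_t$-minor satisfies
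\[
\chi_T(G)\le c\,t^{1-\frac1{2s-3}}\log^7t
\qquad\text{and}\qquad
\rho(G)\le c\,t^{1-\frac1{2s-3}}\log^6t.
\]
\end{COR}

\begin{COR}\label{sharp}
Let $s\in\{3,4\}$. For all large $t$, some graph $G$ with no $K_s$-subgraph and no $K_t$-minor has both $\chi_T(G)$ and $\rho(G)$ at least
$\Omega\big(t^{1-\frac1{2s-3}}/\log^{5}t\big)$.
\end{COR}

So, up to logarithmic factors, the largest tree-chromatic number of a $K_t$-minor-free graph is $t^{2/3}$ in the triangle-free case and $t^{4/5}$ in the $K_4$-free case. The proof of Corollary~\ref{sharp} shows that the exponent is optimal for every $s$ for which the Ramsey number $r(s,a)$ is $a^{s-1-o(1)}$. Since $c$ does not depend on $s$, Corollary~\ref{main} also proves the conjecture of \cite{HRWY} for large $t$ and all graphs with clique number at most $\log t/(20\log\log t)$.

Corollary~\ref{main} is false with $\chi$ in place of $\chi_T$. Dvo\v{r}\'ak and Kawarabayashi \cite{DK} constructed triangle-free graphs of treewidth $w$, and hence with no $K_{w+2}$-minor, that have chromatic number $\lceil(w+3)/2\rceil$. We know of no earlier bound on $\chi_T$ in this setting beyond the linear bounds on $\chi$. We do not know whether Corollary~\ref{main} holds for $\chi_P$, and we have not tried to optimize the logarithmic factors.

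The bound on $\rho$ has its own history. Answering a question of Norin, Dvo\v{r}\'ak and Yepremyan \cite{DY} proved that a triangle-free graph on $n$ vertices has a clique minor polynomially larger than $n/\alpha$. Buci\'c, Fox and Sudakov \cite{BFS} extended this to $K_s$-free graphs, finding a clique minor of order $\Omega_s\big((n/\alpha)^{1+1/(10(s-2))}\big)$. This is the best earlier bound we know. Corollary~\ref{main} raises the exponent to $1+\frac1{2(s-2)}-o(1)$; for triangle-free graphs it goes from $11/10$ to the optimal $3/2-o(1)$. The exponent $2/3$ also agrees with the theorem of Gimbel and Thomassen \cite{GT} that triangle-free graphs of genus $g$ are $O(g^{1/3})$-colorable, since $K_t$ has genus of order $t^2$.

Several ideas in the proofs come from earlier work. Reducing Hadwiger-type problems to small graphs is the theme of Delcourt and Postle \cite{DP}. Obtaining expansion from a slowly varying bound goes back to Koml\'os and Szemer\'edi \cite{KoSz}, and was used for stable sets by Nguyen, Scott and Seymour \cite{NSS}. Minors are built from short paths in expanders in \cite{PRS,KrSu,KN}. The upper bound in Theorem~\ref{hall} rests on the polynomial graph minor structure theorem \cite{GSW} and on layered treewidth \cite{DMW}.

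The corollaries are derived in Section~\ref{sec:cor}, and the two theorems are proved in Section~\ref{sec:proofs}. We first deal with Lemma~\ref{two}.

\begin{proof}[Proof of Lemma~\ref{two}]
We may assume that $G$ is connected. Call a set \emph{good} if it can be made $K_{t-1}$-minor-free by deleting at most two vertices. A \emph{state} is a pair $(C,D)$ of disjoint non-empty connected sets with $N(C)\subseteq N[D]$ and $|D\cap N(C)|=1$. We show by induction on $|C|$ that for every state, $G[N[C]]$ has a tree-decomposition with good bags, one of which contains $N(C)$.

Let $D\cap N(C)=\{u\}$, let $v\in C$ be a neighbor of $u$, and let $X=N(C)\cup\{v\}$. Every vertex of $X\setminus\{u,v\}$ lies outside $C\cup D$ and has a neighbor in each of $C$ and $D$. Since $C$ and $D$ are adjacent, a $K_{t-1}$-minor in $X\setminus\{u,v\}$ would give a $K_{t+1}$-minor in $G$. So $X$ is good.

Let $C'$ be the vertex set of a component of $G[C\setminus\{v\}]$. Then $v\in N(C')\subseteq X\subseteq N[D]$. If $u\in N(C')$, then $(C',D)$ is a state. Otherwise $(C',D\cup\{v\})$ is a state. In both cases induction gives a tree-decomposition of $G[N[C']]$ with good bags and with $N(C')$ in a bag. Joining these bags, for all $C'$, to a new bag $X$ completes the induction.

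Finally, fix a vertex $u$. Then $(C,\{u\})$ is a state for each component $C$ of $G-u$, and we join the resulting tree-decompositions to a new bag $\{u\}$.
\end{proof}

\section{Deriving the Corollaries}\label{sec:cor}

In this section we assume Theorems~\ref{small} and~\ref{hall}. Let $r(s,a)$ be the least $n$ such that every graph on $n$ vertices has a clique of size $s$ or a stable set of size $a$. We use the Erd\H{o}s--Szekeres bound
\begin{equation}\label{ES}
r(s,a)\le\binom{s+a-2}{s-1}\le a^{s-1}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{main}]
By \eqref{ES}, every non-empty $X\subseteq V(G)$ satisfies $|X|<(\alpha(X)+1)^{s-1}\le(2\alpha(X))^{s-1}$. Hence
\[
\frac{|X|}{\alpha(X)}\le2|X|^{\frac{s-2}{s-1}}.
\]
Let $Q=c_0t^2\log^{11}t$ and $\gamma=\frac{s-2}{2s-3}$, and note that $\frac13\le\gamma<\frac12$. Let
\[
k=\max\{2Q^{\gamma},\;c_0\log^5t\}.
\]
If $|X|\le Q/k$, then $|X|\le Q^{1-\gamma}=Q^{\frac{s-1}{2s-3}}$, and so $|X|/\alpha(X)\le2Q^\gamma\le k$. By Theorem~\ref{small}, $\rho(G)<2k$. Since $\log^5t=O(t^{2/3})$, we have $k=O(t^{2\gamma}\log^6t)$, where the implied constant is absolute. As $2\gamma=1-\frac1{2s-3}$, this is the required bound on $\rho(G)$. The bound on $\chi_T(G)$ now follows from Theorem~\ref{hall}.
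\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
For $s\in\{3,4\}$ we have $r(s,a)=\Omega(a^{s-1}/\log^4a)$, by Erd\H{o}s \cite{Erdos} for $s=3$ and by Mattheus and Verstraete \cite{MV} for $s=4$. Let $a$ be the largest integer with $a^{2s-3}\le(t-1)^2$. Let $G$ be a graph on $r(s,a)-1$ vertices with no $K_s$-subgraph and no stable set of size $a$.

By \eqref{ES}, $G$ has fewer than $a^{s-1}$ vertices and maximum degree less than $r(s-1,a)\le a^{s-2}$. So $G$ has fewer than $a^{2s-3}/2<\binom t2$ edges, and therefore no $K_t$-minor. On the other hand,
\[
\rho(G)\ge\frac{r(s,a)-1}{a}=\Omega\Big(\frac{a^{s-2}}{\log^4a}\Big)=\Omega\Big(\frac{t^{1-\frac1{2s-3}}}{\log^4t}\Big).
\]
The bound on $\chi_T(G)$ follows from Theorem~\ref{hall}.
\end{proof}

We close this section by explaining why the conjecture of \cite{HRWY} needs some restriction on $t$ or on the clique number. Nothing else in the paper depends on this remark. Let $G$ have $n$ vertices, stability number $2$, clique number $\omega$, and largest clique minor of order $h$. Then $3h\ge4\chi(G)-n$ by \cite{BKT} and $3h\ge n+\omega$ by \cite{KPT}, so $\omega\le6h-4\chi(G)$. Every tree-decomposition has a bag containing $N[v]$ for some vertex $v$ (see \cite{HRWY}), and $V(G)\setminus N[v]$ is a clique. Hence
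\[
\chi_T(G)\ge\chi(G)-\omega\ge5\chi(G)-6h.
\]
The graphs of \cite{OpenAI} have stability number $2$, arbitrarily large $h$, and $\chi(G)\ge\frac{75}{52}h-1$ (see \cite{PW}). They therefore satisfy $\chi_T(G)\ge\frac{63}{52}h-5$.

\section{Proofs of Theorems \ref{small} and \ref{hall}}\label{sec:proofs}

We use two classical theorems, due to Alon, Seymour and Thomas and to Kostochka and Thomason respectively.

\begin{THM}[\cite{AST}]\label{AST}
Every $n$-vertex graph with no $K_t$-minor has a set of at most $t^{3/2}n^{1/2}$ vertices whose deletion leaves only components with at most $2n/3$ vertices.
\end{THM}

\begin{THM}[\cite{Kostochka,Thomason}]\label{KT}
There is a constant $c_2$ such that, for all $t\ge3$, every graph with average degree at least $c_2t\sqrt{\log t}$ has a $K_t$-minor.
\end{THM}

For a real number $k>0$ and an integer $m\ge1$, let
\[
\phi(m)=k\Big(2-\frac1{\log(2m)}\Big).
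\]
Thus $k\le\phi(m)<2k$. Call a non-empty graph $H$ \emph{$k$-tight} if the inequality $\alpha(X)\ge|X|/\phi(|X|)$ fails for $X=V(H)$ but holds for every non-empty proper subset $X$ of $V(H)$. Two facts are immediate:
\begin{itemize}
\item every graph with Hall ratio at least $2k$ has a $k$-tight induced subgraph, and
\item every $k$-tight graph $H$ has $\alpha(H)<|V(H)|/k$.
\end{itemize}
In the next four lemmas, $H$ is a $k$-tight graph with $n$ vertices, and
\[
L=\log(2n),\qquad \varepsilon=\frac1{128L^2}.
\]

\begin{LEM}\label{giant}
If $X\subseteq V(H)$ and $|X|\le2\varepsilon n$, then $H-X$ has a component with more than $31n/32$ vertices.
\end{LEM}

\begin{proof}
If $1\le m\le31n/32$, then $\log(2m)\le L-\frac1{32}$, and so
\[
\frac1{\log(2m)}-\frac1L\ge\frac1{32L^2}=4\varepsilon.
\]
Hence $\phi(m)\le\phi(n)-4\varepsilon k\le(1-2\varepsilon)\phi(n)$. Suppose that every component of $H-X$ has at most $31n/32$ vertices. Taking a largest stable set in each component, we obtain
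\[
\alpha(H)\ge\frac{n-|X|}{(1-2\varepsilon)\phi(n)}\ge\frac n{\phi(n)},
\]
a contradiction.
\end{proof}

\begin{LEM}\label{poly}
There is an absolute constant $c_3$ such that if $t\ge3$ and $H$ has no $K_t$-minor, then $L\le c_3\log t$.
\end{LEM}

\begin{proof}
By Theorem~\ref{AST} and Lemma~\ref{giant}, $t^{3/2}n^{1/2}>2\varepsilon n$. That is, $n<2^{12}t^3L^4$. Since $L^4=O(n^{1/4})$, we get $n=O(t^4)$.
\end{proof}

The next lemma supplies short connections that avoid any small set.

\begin{LEM}\label{core}
For every $U\subseteq V(H)$ with $|U|\le\varepsilon n$, there is a set $R\subseteq V(H)\setminus U$ such that
\begin{itemize}
\item $|V(H)\setminus R|\le n/32$, and
\item every non-empty $Y\subseteq R$ is contained in a connected subset of $R$ with at most $|Y|L/\varepsilon$ vertices.
\end{itemize}
\end{LEM}

\begin{proof}
Start with the graph $H-U$ and repeat the following until no vertex remains. Pick a vertex $v$, and let $D_i$ be the set of vertices at distance at most $i$ from $v$ in the current graph. Let $j\ge0$ be least with $|D_{j+1}\setminus D_j|\le\varepsilon|D_j|$. Call $D_j$ a \emph{cluster}, mark the vertices of $D_{j+1}\setminus D_j$, and delete $D_{j+1}$.

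By the choice of $j$, we have $n\ge(1+\varepsilon)^j\ge2^{\varepsilon j}$, so $j+1\le L/\varepsilon$. Thus each cluster has a center that is joined, inside the cluster, to each of its vertices by a path with at most $L/\varepsilon$ vertices.

At most $\varepsilon n$ vertices are marked, and the clusters are the components left after deleting $U$ and the marked vertices from $H$. By Lemma~\ref{giant}, some cluster $R$ has more than $31n/32$ vertices. Joining each vertex of $Y$ to the center of $R$ gives the second property.
\end{proof}

We now come to the main step. We build two families of small connected sets. The sets in the first family have large neighborhoods, spread so evenly that no small set can cover most of them. Each set in the second family then meets half of these neighborhoods.

\begin{LEM}\label{minor}
There is an absolute constant $c_0$ such that if $t\ge3$, $k\ge c_0\log^5t$, and $H$ has no $K_t$-minor, then $nk\le c_0t^2\log^{11}t$.
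\end{LEM}

\begin{proof}
Define the integers
\[
d=\Big\lceil\frac k{1000}\Big\rceil,\qquad
b=\Big\lceil\sqrt{n/d}\,\Big\rceil,\qquad
q=\Big\lfloor\frac{\varepsilon^2n}{3bL}\Big\rfloor,\qquad
\lambda=\Big\lceil\frac{4qbd}n\Big\rceil.
\]
By Lemma~\ref{poly}, we can choose $c_0$ so large that $d\ge2^{17}L^5$. In particular $k\ge1000$. Since $1\le\alpha(H)<n/k$, we have $d\le k/500<n/500$. Therefore
\begin{equation}\label{bd}
b\le2\sqrt{n/d},\qquad bd\le n/8,\qquad b^2d\ge n.
\end{equation}
Since $\varepsilon^2/L=2^{-14}L^{-5}$ and $\sqrt{nd}\ge d\ge2^{17}L^5$, the number $\varepsilon^2n/(3bL)$ is at least $1$. Hence
\begin{equation}\label{q}
q\ge\frac{\varepsilon^2n}{6bL}\ge\frac{\sqrt{nd}}{2^{18}L^5}.
\end{equation}
The first inequality in \eqref{q} also gives $4qbd/n\ge1$, and so
\begin{equation}\label{lambda}
\frac{4qbd}n\le\lambda\le\frac{8qbd}n.
\end{equation}

We choose pairwise disjoint connected sets $A_1,\dots,A_q,B_1,\dots,B_q$ in this order, with $|A_i|\le bL/\varepsilon$ and $|B_j|\le2bL/\varepsilon$. Their total size is at most $3qbL/\varepsilon\le\varepsilon n$. So at each stage Lemma~\ref{core} applies with $U$ the union of the sets chosen so far.

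\begin{clm}\label{first}
We can choose $A_1,\dots,A_q$, together with sets $W_i\subseteq N[A_i]$ of size exactly $bd$, so that each vertex of $H$ belongs to at most $\lambda$ of $W_1,\dots,W_q$.
\end{clm}

\begin{subproof}
Suppose that $A_1,\dots,A_{i-1}$ and $W_1,\dots,W_{i-1}$ have been chosen, and let $R$ be given by Lemma~\ref{core}. Let $S$ be the set of vertices that already lie in $\lambda$ of the sets $W_1,\dots,W_{i-1}$. By \eqref{lambda}, $|S|\le qbd/\lambda\le n/4$.

Start with $W_i=Y=\emptyset$ and do the following $b$ times. Let $Z=R\setminus(S\cup W_i)$. By \eqref{bd},
\[
|Z|\ge n-\frac n{32}-\frac n4-\frac n8\ge\frac n2.
\]
A maximal stable subset of $Z$ dominates $Z$ and has fewer than $n/k$ vertices. So some $y\in Z$ satisfies $|N[y]\cap Z|\ge k/2\ge d$. Add $y$ to $Y$, and add $d$ vertices of $N[y]\cap Z$ to $W_i$.

At the end, $|W_i|=bd$, $W_i\cap S=\emptyset$, $W_i\subseteq N[Y]$ and $|Y|\le b$. Let $A_i$ be a connected subset of $R$ that contains $Y$ and has at most $bL/\varepsilon$ vertices.
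\end{subproof}

\begin{clm}\label{second}
We can choose $B_1,\dots,B_q$ so that each $B_j$ has an edge to at least $q/2$ of $A_1,\dots,A_q$.
\end{clm}

\begin{subproof}
Suppose that $B_1,\dots,B_{j-1}$ have been chosen, and let $R$ be given by Lemma~\ref{core}. We grow a set $Y\subseteq R$, starting from $Y=\emptyset$. Let $I$ be the set of indices $i$ with $W_i\cap Y=\emptyset$. As long as $|I|>q/2$, Claim~\ref{first} and \eqref{lambda} give
\[
\sum_{i\in I}|W_i\cap R|\ge\frac{qbd}2-\lambda\cdot\frac n{32}\ge\frac{qbd}4.
\]
So some $y\in R$ belongs to $W_i$ for at least $qbd/(4n)$ indices $i\in I$, and we add $y$ to $Y$. By \eqref{bd}, $qbd/(4n)\ge q/(4b)$. Hence after at most $2b$ steps, $Y$ meets at least $q/2$ of the sets $W_i$.

Let $B_j$ be a connected subset of $R$ that contains $Y$ and has at most $2bL/\varepsilon$ vertices. A vertex of $Y\cap W_i$ lies in $N[A_i]$ but not in $A_i$, because $R\cap A_i=\emptyset$. It therefore has a neighbor in $A_i$.
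\end{subproof}

Contracting these $2q$ sets gives a minor of $H$ with $2q$ vertices and at least $q^2/2$ edges. By Theorem~\ref{KT}, $q/2<c_2t\sqrt{\log t}$. With \eqref{q} and Lemma~\ref{poly}, this gives
\[
nk\le1000\,nd\le1000\,(2^{18}L^5q)^2\le1000\cdot2^{38}c_2^2c_3^{10}\,t^2\log^{11}t.
\]
The constants $c_2$ and $c_3$ do not depend on $c_0$, so the lemma holds when $c_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $c_0$ be as in Lemma~\ref{minor}. If $\rho(G)\ge2k$, then $G$ has a $k$-tight induced subgraph $H$. By Lemma~\ref{minor}, $|V(H)|\le c_0t^2\log^{11}t/k$. But $\alpha(H)<|V(H)|/k$, contrary to the hypothesis.
\end{proof}

For Theorem~\ref{hall} we need some structural notions. The \emph{torso} of a tree-decomposition at a node $x$ is obtained from $G[B_x]$ by making $B_x\cap B_y$ a clique for each neighbor $y$ of $x$. A graph is \emph{$(g,p,w)$-almost-embeddable} if it is obtained from a graph embedded in a surface of Euler genus at most $g$ by attaching at most $p$ vortices, each of width at most $w$; see \cite{DMW} for vortices, which we use only through the next two theorems. A \emph{layering} of a graph is a partition $V_0,V_1,\dots$ of its vertex set such that no edge joins $V_i$ to $V_j$ when $|i-j|\ge2$.

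The first theorem is the graph minor structure theorem of Robertson and Seymour, with the polynomial bounds of Gorsky, Seweryn and Wiederrecht. The second is due to Dujmovi\'c, Morin and Wood.

\begin{THM}[\cite{GSW}]\label{GSW}
There is an integer $c_4$ such that, for all $t\ge3$ and $w=t^{c_4}$, every graph with no $K_t$-minor has a tree-decomposition in which each torso can be made $(w,w,w)$-almost-embeddable by deleting at most $w$ vertices.
\end{THM}

\begin{THM}[\cite{DMW}]\label{DMW}
Every $(g,p,w)$-almost-embeddable graph has a layering and a tree-decomposition such that each bag has at most $(w+1)(2g+2p+3)$ vertices in each layer.
\end{THM}

\begin{LEM}\label{bags}
If $t\ge3$ and $G$ has no $K_t$-minor, then
\[
\chi_T(G)\le3\max\{\chi(X)\mid X\subseteq V(G),\ |X|\le14t^{2c_4}\}.
\]
\end{LEM}

\begin{proof}
Let $\mu$ be the maximum on the right, and let $w=t^{c_4}$. Take the tree-decomposition of Theorem~\ref{GSW}, with tree $T$. Fix $x\in V(T)$, let $G_x$ be the torso at $x$, and let $A$ be a set of at most $w$ vertices such that $G_x-A$ is $(w,w,w)$-almost-embeddable. Apply Theorem~\ref{DMW} to $G_x-A$ and add $A$ to every bag. This gives a tree-decomposition of $G_x$.

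Consider a bag $A\cup Y$ of this decomposition. Each set $Y\cap V_i$ has at most $(w+1)(4w+3)\le14w^2$ vertices, so it is $\mu$-colorable in $G$. Since $G[B_x]$ is a subgraph of $G_x$, no edge of $G$ joins two different layers of the same parity. Using one set of $\mu$ colors for the even layers, one for the odd layers and one for $A$, we get $\chi(G[A\cup Y])\le3\mu$.

For each edge $xy$ of $T$, the set $B_x\cap B_y$ is a clique in both $G_x$ and $G_y$, so it lies in a bag of each of their decompositions. Join these two bags by a tree edge. Doing this for all edges of $T$ yields a tree-decomposition of $G$ whose bags are $3\mu$-colorable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hall}]
Let $\rho=\rho(G)$. Deleting a largest stable set from a set of vertices multiplies its size by at most $1-1/\rho$. Repeating this shows that $\chi(X)\le1+\rho\ln|X|$ for every non-empty $X\subseteq V(G)$. By Lemma~\ref{bags},
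\[
\chi_T(G)\le3+3\rho\ln(14t^{2c_4})=O(\rho\log t).
\]

For the lower bound, let $k=\rho/2$ and let $H$ be a $k$-tight induced subgraph of $G$, with $n$ vertices. Then $\chi(H)\ge n/\alpha(H)>k$. Every tree-decomposition of an $m$-vertex graph has a bag whose deletion leaves only components with at most $m/2$ vertices. Also, $\chi_T$ does not increase when we pass to an induced subgraph. Coloring such a bag with its own $\chi_T(G)$ colors and recursing on the components gives
\[
\chi(H)\le\chi_T(G)(1+\log n)=\chi_T(G)\log(2n).
\]
By Lemma~\ref{poly}, $\log(2n)\le c_3\log t$. Hence $\chi_T(G)\ge\rho/(2c_3\log t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{BFM} F.~Barrera-Cruz, S.~Felsner, T.~M\'esz\'aros, P.~Micek, H.~Smith, L.~Taylor and W.~T. Trotter. Separating tree-chromatic number from path-chromatic number. \emph{J. Combin. Theory Ser. B} 138 (2019), 206--218.

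\bibitem{BKT} T.~B\"ohme, A.~Kostochka and A.~Thomason. Minors in graphs with high chromatic number. \emph{Combin. Probab. Comput.} 20 (2011), 513--518.

\bibitem{BFS} M.~Buci\'c, J.~Fox and B.~Sudakov. Clique minors in graphs with a forbidden subgraph. \emph{Random Structures Algorithms} 60 (2022), 327--338.

\bibitem{DP} M.~Delcourt and L.~Postle. Reducing linear Hadwiger's conjecture to coloring small graphs. \emph{J. Amer. Math. Soc.} 38 (2025), 481--507.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127 (2017), 111--147.

\bibitem{DK} Z.~Dvo\v{r}\'ak and K.~Kawarabayashi. Triangle-free graphs of tree-width $t$ are $\lceil(t+3)/2\rceil$-colorable. \emph{European J. Combin.} 66 (2017), 95--100.

\bibitem{DY} Z.~Dvo\v{r}\'ak and L.~Yepremyan. Independence number in triangle-free graphs avoiding a clique minor. Preprint, 2019.

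\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability II. \emph{Canad. J. Math.} 13 (1961), 346--352.

\bibitem{GT} J.~Gimbel and C.~Thomassen. Coloring graphs with fixed genus and girth. \emph{Trans. Amer. Math. Soc.} 349 (1997), 4555--4564.

\bibitem{GSW} M.~Gorsky, M.~T. Seweryn and S.~Wiederrecht. Polynomial bounds for the graph minor structure theorem. \emph{Proc. FOCS 2025}; arXiv:2504.02532.

\bibitem{HK} T.~Huynh and R.~Kim. Tree-chromatic number is not equal to path-chromatic number. \emph{J. Graph Theory} 86 (2017), 213--222.

\bibitem{HRWY} T.~Huynh, B.~Reed, D.~R. Wood and L.~Yepremyan. Notes on tree- and path-chromatic number. In \emph{2019--20 MATRIX Annals}, Springer, 2021; arXiv:2002.05363.

\bibitem{KPT} K.~Kawarabayashi, M.~D. Plummer and B.~Toft. Improvements of the theorem of Duchet and Meyniel on Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 95 (2005), 152--167.

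\bibitem{KoSz} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{Kostochka} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4 (1984), 307--316.

\bibitem{KN} M.~Krivelevich and R.~Nenadov. Complete minors in graphs without sparse cuts. \emph{Int. Math. Res. Not.} (2021), 8996--9015.

\bibitem{KrSu} M.~Krivelevich and B.~Sudakov. Minors in expanding graphs. \emph{Geom. Funct. Anal.} 19 (2009), 294--331.

\bibitem{MV} S.~Mattheus and J.~Verstraete. The asymptotics of $r(4,t)$. \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour. Subdivisions and near-linear stable sets. arXiv:2409.09400.

\bibitem{OpenAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PRS} S.~Plotkin, S.~Rao and W.~D. Smith. Shallow excluded minors and improved graph decompositions. \emph{Proc. SODA 1994}, 462--470.

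\bibitem{PW} L.~Postle and D.~R. Wood. Every $K_{t+1}$-minor-free graph is $200t$-colourable. arXiv:2612.07294, version of December 7, 2026.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica} 13 (1993), 279--361.

\bibitem{Seymour} P.~Seymour. Tree-chromatic number. \emph{J. Combin. Theory Ser. B} 116 (2016), 229--237.

\bibitem{Thomason} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\end{thebibliography}

\end{document}
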